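\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
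\renewcommand{\leq}{\leqslant}

\title{CR embeddability and the boundary values of hyperk\"ahler $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperk\"ahler triple on a compact $4$-manifold $X$ restricts to a closed framing of the boundary. Fine, Lotay and Singer asked which closed framings arise in this way, and solved the linearized problem. We give an intrinsic, non-linear answer for $2$-convex framings, which carry a $2$-sphere of strictly pseudoconvex CR structures. If $X$ has no class of square $-2$, the framings that bound are open and closed among those for which each CR structure separately bounds a Stein surface diffeomorphic to $X$. In particular, a deformation of the boundary of a $2$-convex hyperk\"ahler ball bounds if and only if its CR structures are all embeddable. We also give a global criterion, involving one further inequality, and show that the hypothesis on classes of square $-2$ is needed.
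\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the boundary value problem for hyperk\"ahler metrics on a compact, connected, oriented $4$-manifold $X$ with connected boundary $\iota\colon Y\to X$. We describe such a metric by its K\"ahler forms. A \emph{hyperk\"ahler triple} is a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms such that
\begin{equation}\label{triple}
\omega_i\wedge\omega_j=2\delta_{ij}\,\mu
\end{equation}
for some positive volume form $\mu$. Its boundary value $\gamma=\iota^*\omega$ is a \emph{closed framing}. After changing the sign of $\omega$ if necessary, this means that $\rd\gamma_i=0$ and
\[
\gamma_1=\eta_2\wedge\eta_3,\qquad\gamma_2=\eta_3\wedge\eta_1,\qquad\gamma_3=\eta_1\wedge\eta_2
\]
for a (unique) oriented coframe $\eta$ on $Y$. We say that $\gamma$ \emph{bounds on $X$}. All tensors are smooth up to the boundary, and spaces of tensors carry the $C^\infty$ topology.

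Any real-analytic closed framing can be thickened to a hyperk\"ahler collar \cite{Bryant}. Filling in the whole of $X$ is a different matter, and Fine, Lotay and Singer \cite{FLS} posed the following two problems.

\begin{prob}\label{pr1}
Which closed framings of $Y$ bound on $X$?
\end{prob}

\begin{prob}\label{pr2}
Given a closed framing which bounds on $X$, which nearby closed framings do so too?
\end{prob}

For boundaries of positive mean curvature, they described the infinitesimal deformations that can be filled in. These satisfy a negative frequency condition, so there are infinitely many obstructions. The condition is linear and refers to a filling that is already known. Our aim is to find the non-linear condition behind it, expressed in terms of the framing alone.

\subsection{Overview of results}

\subsubsection{The CR structures of a closed framing}

Write $\rd\eta_i=\sum_j\Gamma_{ij}\gamma_j$. The matrix $\Gamma$ is symmetric because $\gamma$ is closed. When $\gamma$ bounds, the eigenvalues of $\Gamma$ are the sums of pairs of principal curvatures of $Y$ (see \cite[\S2]{Liu}). We therefore call $\gamma$ \emph{$2$-convex} if $\Gamma$ is positive definite. Strictly convex boundaries are $2$-convex, and $2$-convex boundaries have positive mean curvature.

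Let $e_1,e_2,e_3$ be the frame dual to $\eta$. For $v\in\CC^3$ write $e_v=\sum v_ie_i$, and define $\eta_v,\gamma_v,\omega_v$ similarly. Throughout the paper
\[
p=(a,b,c)\in\SO(3),\qquad x=b+ic,
\]
where $a,b,c$ is an oriented orthonormal basis of $\RR^3$. The complex vector field $e_x$ spans a CR structure on $Y$ which depends only on $a\in S^2$. Its Levi form is $\Gamma(a,a)$. So a $2$-convex framing carries a $2$-sphere of strictly pseudoconvex CR structures.

If $\gamma$ bounds, each of these is the boundary of one of the complex structures of the filling. In particular it is \emph{embeddable}, which by a theorem of Kohn \cite{Kohn86} is equivalent to $e_x$ having closed range in $L^2(Y)$. Most CR $3$-manifolds are not embeddable \cite{BE}. This gives an intrinsic necessary condition, and our main result is a converse.

\subsubsection{The filling theorem}

By a \emph{Stein domain} we mean a compact complex surface with smooth strictly pseudoconvex boundary and Stein interior. Define two sets of $2$-convex closed framings of $Y$:
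\begin{itemize}
\item $\cB(X)$ consists of those which bound on $X$;
\item $\cS(X)$ consists of those for which each of the CR structures is the boundary of a Stein domain that is orientedly diffeomorphic to $X$.
\end{itemize}
The Stein domains in the second definition are not assumed to be close to anything, or to be related to one another as the direction $a$ varies.

\begin{thm}\label{main}
Suppose that $H_2(X,\ZZ)$ contains no class of square $-2$. Then $\cB(X)$ is an open and closed subset of $\cS(X)$.
\end{thm}

This solves Problem~\ref{pr2} for such $X$ and every $2$-convex boundary: a nearby framing bounds if and only if it lies in $\cS(X)$. It also applies to large deformations, since any path in $\cS(X)$ which starts in $\cB(X)$ stays there. For the ball, the topological part of the condition is automatic.

\begin{cor}\label{ball}
Let $\gamma_t$, $t\in[0,1]$, be a continuous path of $2$-convex closed framings of $S^3$ such that $\gamma_0$ bounds on $B^4$. Then all the $\gamma_t$ bound on $B^4$ if and only if all of their CR structures are embeddable. Moreover, for a closed framing sufficiently close to that of the round sphere, the following are equivalent:
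\begin{enumerate}
\item[(i)] it bounds on $B^4$;
\item[(ii)] for every null vector $x\in\CC^3$, the vector field $e_x$ has closed range in $L^2(S^3)$;
\item[(iii)] for every $a\in S^2$, the CR Paneitz operator of the corresponding CR structure is non-negative.
\end{enumerate}
\end{cor}

Thus the non-linear frequency condition is an explicit family of linear differential inequalities on the boundary.

\subsubsection{A global criterion}

For framings which are not known to deform to one that bounds, we have the following answer to Problem~\ref{pr1}. It needs pseudoconvexity in only one direction, and no topological hypothesis.

\begin{thm}\label{global}
Let $\gamma$ be a closed framing such that $\Gamma(a,a)>0$ on $Y$ for some $a\in S^2$. Then $\gamma$ bounds a compact hyperk\"ahler manifold if and only if the following hold for some such $a$.
\begin{enumerate}
\item[(i)] The CR structure in the direction $a$ bounds a Stein domain $X$. (The form $\gamma_x$ then extends to a holomorphic symplectic form $\Omega$ on $X$.)
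\item[(ii)] There is a closed real $(1,1)$-form $\alpha$ on $X$ with $\iota^*\alpha=\gamma_a$ and $\int_X\alpha^2=\frac12\int_X\Omega\wedge\ol\Omega$.
\item[(iii)] Every K\"ahler form $\kappa$ on $X$ satisfies
\[
\int_X\alpha\wedge\kappa\ \geq\ \int_X\sqrt{\tfrac12(\Omega\wedge\ol\Omega)\cdot\kappa^2}.
\]
\end{enumerate}
If $\gamma\in\cS(B^4)$, then \textup{(i)} and \textup{(ii)} hold in every direction.
\end{thm}

\begin{rmk}
Two questions are left open. We do not know whether $\cB(B^4)=\cS(B^4)$, that is, whether (iii) follows from embeddability on \emph{every} component of $\cS(B^4)$. We also say nothing about mean convex framings which are pseudoconvex in no direction.
\end{rmk}

\subsubsection{Earlier work and the idea of the proof}

The closedness in Theorem~\ref{main} is Liu's compactness theorem \cite{Liu}; the new assertion is openness. The closest precedent is Biquard's proof \cite{Biquard} of LeBrun's positive frequency conjecture. It characterizes the boundary values of self-dual metrics on the ball, near the round one, by filling LeBrun's $5$-dimensional twistor CR manifold \cite{LeBrun}. We use $3$-dimensional CR geometry instead and never construct a twistor space. That embeddability is a one-sided frequency condition near the standard sphere was discovered by Burns and Epstein \cite{BE}, Lempert \cite{Lempert} and Bland \cite{Bland}. We rely on Epstein's relative index \cite{Ep1,Ep2}, and our comparison of a linear term with a quadratic one is in the spirit of these papers. The inequality in Theorem~\ref{global} is a complex analogue of the duality in \cite[\S3]{Donaldson}.

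The proof of openness has three steps. Solving a complex Monge--Amp\`ere equation for one direction, we first find a hyperk\"ahler triple whose boundary value differs from the given framing by a single function $h$. Next, the Stein fillings in the other directions show that $h$ pairs with all holomorphic functions, for all the complex structures, with an error that is quadratic in $h$. Finally, every harmonic function is an average of holomorphic ones. So $h$ is bounded by a higher power of itself, and must vanish.

\subsubsection{Examples}

Among left-invariant framings of $S^3$ of diagonal form, only the round ones have embeddable CR structures. This accounts for the non-existence result in \cite[\S6]{FLS}. On $\SO(3)$ the situation is reversed. All such framings have embeddable CR structures, yet most do not bound on the Eguchi--Hanson disc bundle. So a class of square $-2$ creates a further obstruction.

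\subsection{Contents}

In \S\ref{s:cr} we collect some basic facts, and in \S\ref{s:stab} we prove a Lipschitz stability result for Stein fillings. The first two steps above are carried out in \S\ref{s:red}. The third is in \S\ref{s:harm}, where Theorem~\ref{main} and Corollary~\ref{ball} are proved. Theorem~\ref{global} is proved in \S\ref{s:global}, and \S\ref{s:ex} contains the examples.

\section{Holomorphic symplectic forms and their boundary values}\label{s:cr}

A \emph{holomorphic symplectic form} on $X$ is a closed complex $2$-form $\Omega$ with $\Omega^2=0$ and $\Omega\wedge\ol\Omega>0$. It determines an integrable complex structure for which it is of type $(2,0)$. We call $\Omega$ \emph{Stein} if this makes $X$ a Stein domain. This is an open condition, since a strictly plurisubharmonic defining function remains one for nearby structures. If $\omega$ is a hyperk\"ahler triple, then each $\omega_x$ is holomorphic symplectic, with K\"ahler form $\omega_a$. Conversely, if $\kappa$ is a K\"ahler form for $\Omega$ with $\kappa^2=\frac12\Omega\wedge\ol\Omega$, then $(\kappa,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ satisfies \eqref{triple}.

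A \emph{boundary form} is a closed complex $2$-form $\sigma$ on $Y$ whose real and imaginary parts are pointwise independent. Its kernel is a CR structure, and $f$ is a CR function when $\rd f\wedge\sigma=0$. For a closed framing we have
\[
\gamma_x=i\,\eta_a\wedge\eta_x,\qquad \rd f\wedge\gamma_x=(e_xf)\,\eta_1\wedge\eta_2\wedge\eta_3,\qquad\rd\eta_a(e_b,e_c)=\Gamma(a,a).
\]
So $\gamma_x$ is a boundary form whose CR structure is spanned by $e_x$, and $\eta_a$ is its contact form.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If the CR structure of a boundary form $\sigma$ bounds a Stein domain, then $\sigma$ extends to a holomorphic symplectic form on it.
\item[(ii)] Let $\omega$ be a hyperk\"ahler triple on $X$ with $2$-convex boundary. If $X$ has no class of square $-2$, then every $\omega_x$ is Stein. Hence $\cB(X)\subset\cS(X)$.
\item[(iii)] Every embeddable strictly pseudoconvex CR structure on $S^3$ bounds a Stein domain diffeomorphic to $B^4$.
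\end{enumerate}
\end{lem}

\begin{proof}
(i) Pull-back identifies the canonical bundle along $Y$ with the line spanned by $\sigma$, and $\rd\sigma=0$ says that $\sigma$ is a CR section. By the Kohn--Rossi extension theorem \cite{FK} it extends holomorphically. The zero set of the extension would be a compact curve, so it is empty.

(ii) A strictly pseudoconvex surface which is not Stein contains an irreducible compact curve of negative square, by Grauert's theory of exceptional sets. The canonical bundle is trivial, so the square is $-2$ by adjunction.

(iii) By \cite{HL}, normalization and resolution, the CR structure bounds a minimal strictly pseudoconvex surface. This deforms to a Stein domain \cite{BdO}, so it is diffeomorphic to $B^4$ \cite{Eliashberg}. It then contains no compact curve, and so is itself Stein.
\end{proof}

\section{Stability of Stein fillings}\label{s:stab}

In this section we fix a Stein holomorphic symplectic form $\Omega_0$ on $X$ and put $\sigma_0=\iota^*\Omega_0$. Norms are defined using fixed metrics: $|\cdot|_k$ is the $C^k$ norm and $\|\cdot\|$ is the $L^2$ norm. The letter $m$ denotes a loss of derivatives. It may increase from line to line, but is always bounded by an absolute constant.

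\subsection{Kohn's estimates}

Let $S_\sigma$ be the orthogonal projection of $L^2(Y)$ onto the CR functions of $\sigma$.

\begin{dfn}
A boundary form $\sigma$ has \emph{gap constant} $\Lambda$ if $\|f-S_\sigma f\|\leq\Lambda\|\rd f\wedge\sigma\|$ for all $f\in C^\infty(Y)$.
\end{dfn}

We need three standard estimates. Given $k$ and $\Lambda$, they hold with one constant $C$ for all holomorphic symplectic forms $\Omega$ in a neighbourhood of $\Omega_0$, and all boundary forms $\sigma$ in a neighbourhood of $\sigma_0$.
\begin{enumerate}
\item[(K1)] Every $\dbar$-closed $(0,1)$-form $\beta$ on $(X,\Omega)$ is $\dbar g$ for a smooth function $g$ with $|g|_k\leq C|\beta|_{k+m}$.
\item[(K2)] Let $\nu$ be a $(0,2)$-form with $\int_X\nu\wedge\tau=0$ for all holomorphic $2$-forms $\tau$. Then $\nu=\dbar\beta$ for a smooth $(0,1)$-form $\beta$ such that $\iota^*\beta$ is a multiple of the contact form, and $|\beta|_k\leq C|\nu|_{k+m}$.
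\item[(K3)] If $\sigma$ has gap constant $\Lambda$, then $f-S_\sigma f$ is smooth for smooth $f$, and $|f-S_\sigma f|_k\leq C|\rd f\wedge\sigma|_{k+m}$.
\end{enumerate}
The first two come from the $\dbar$-Neumann operator $N$ \cite{FK}. For (K2), the hypothesis says that $\ol\nu$ is orthogonal to the holomorphic $2$-forms. Hence $\ol\nu=\dbar^*N\dbar\ol\nu$, and we take $\beta=-\ol{*N\dbar\ol\nu}$. The third is Kohn's estimate for $\dbar_b$ with closed range \cite{Kohn85}.

As for uniformity, the constants in the underlying a priori estimates depend only on a lower bound for the Levi form and on finitely many derivatives of the structure (cf.\ \cite{GK,Hamilton}). The $L^2$ error terms in those estimates are controlled by $\Lambda$ in the case of (K3). For (K1) and (K2) they are controlled by H\"ormander's inequality, with a fixed strictly plurisubharmonic weight.

\subsection{A uniform spectral gap}

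Embeddability gives each CR structure a gap constant, but in general this is not locally uniform. The topology of the fillings is what makes it so.

We use the following results of Epstein. Let two CR structures with the same co-oriented contact structure bound strictly pseudoconvex surfaces $X_0$ and $X_1$, and let $S_0,S_1$ be their Szeg\H{o} projections. Then $S_0\colon\operatorname{im}S_1\to\operatorname{im}S_0$ is Fredholm, and $u\in\operatorname{im}S_1$ is smooth whenever $S_0u$ is \cite{Ep1}. Up to a sign convention, the index is \cite{Ep2}
\begin{equation}\label{index}
h^{0,1}(X_0)-h^{0,1}(X_1)+\tfrac14\big(\sign X_0-\sign X_1+\chi(X_0)-\chi(X_1)\big).
\end{equation}

\begin{prop}\label{gap}
There are a neighbourhood $\cU$ of $\sigma_0$ and a number $\Lambda$ with the following property. If $\sigma\in\cU$ bounds a Stein domain orientedly diffeomorphic to $X$, then $\sigma$ has gap constant $\Lambda$.
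\end{prop}

\begin{proof}
By Gray's theorem, after a diffeomorphism close to the identity, $\sigma$ and $\sigma_0$ have the same contact structure. Their CR structures are then spanned by $L_1=L_0+\epsilon\ol{L}_0$ and $L_0$, where $\epsilon$ is a small function. Since $\sigma_0$ is embeddable, we have the maximal estimate \cite{BG}
\[
\|g\|+\|\ol{L}_0g\|\leq C_0\|L_0g\|\qquad\text{for smooth $g$ with }S_0g=0.
\]
If $|\epsilon|_0\leq1/(2C_0)$, then $\|L_1g\|\geq\frac12\|L_0g\|$ for such $g$, and so
\begin{equation}\label{perp}
\|g\|\leq2C_0\|L_1g\|.
\end{equation}
It follows that $S_0\colon\operatorname{im}S_1\to\operatorname{im}S_0$ is injective. Its index vanishes by \eqref{index}, so it is also surjective. Given a smooth function $f$, choose $u\in\operatorname{im}S_1$ with $S_0u=S_0f$. Then $u$ is smooth, and \eqref{perp} applied to $g=f-u$ gives $\|f-S_1f\|\leq\|f-u\|\leq2C_0\|L_1f\|$.
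\end{proof}

\subsection{The filling depends on the boundary form in a Lipschitz way}

\begin{prop}\label{stab}
Given $k$ and $\Lambda$, there are neighbourhoods $\cV$ of $\Omega_0$ and $\cU$ of $\sigma_0$, and a constant $C$, such that the following hold.
\begin{enumerate}
\item[(i)] Let $\Omega_1\in\cV$ be holomorphic symplectic and let $\sigma\in\cU$ have gap constant $\Lambda$. Then there is a holomorphic symplectic form $\Omega$ on $X$ with
\[
\iota^*\Omega=\sigma,\qquad|\Omega-\Omega_1|_k\leq C\,|\sigma-\iota^*\Omega_1|_{k+m}.
\]
\item[(ii)] If $\Omega,\widehat\Omega\in\cV$ are holomorphic symplectic and $\iota^*\Omega=\iota^*\widehat\Omega$, then $\Omega-\widehat\Omega$ has zero class in $H^2(X,Y;\CC)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Heunemann}, $(X,\Omega_0)$ is a domain in a Stein surface $X^+$, which we may take to retract onto $X$. The canonical bundle of $X^+$ is topologically trivial, hence holomorphically trivial. Fix a nowhere zero holomorphic $2$-form $\Omega^+$ and a K\"ahler form $\kappa^+$ on $X^+$. Embed $X^+$ properly in some $\CC^n$, and let $R$ be a holomorphic retraction from a neighbourhood onto $X^+$.

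(i) The inclusion $F_0\colon X\to\CC^n$ is almost holomorphic for $\Omega_1$. Correct it using (K1) and compose with $R$. This gives an embedding $F_1\colon X\to X^+$ which is holomorphic for $\Omega_1$ and close to $F_0$. Write $\Omega_1=f_1\,F_1^*\Omega^+$.

Put $\sigma_1=\iota^*\Omega_1$ and $\varepsilon=|\sigma-\sigma_1|_{k+m}$. On $Y$ we have $\rd F_1\wedge\sigma=\rd F_1\wedge(\sigma-\sigma_1)$. By (K3), with $m$ large enough, the map $u=F_1|_Y-S_\sigma(F_1|_Y)$ satisfies $|u|_{k+4}\leq C\varepsilon$. Extend $u$ to $X$ with a similar bound and set
\[
F=R\circ(F_1-u).
\]
Then $F\colon X\to X^+$ is an embedding, $|F-F_1|_{k+4}\leq C\varepsilon$, and $F|_Y$ is CR for $\sigma$.

Give $X$ the complex structure pulled back by $F$. It is a Stein domain whose boundary has the CR structure of $\sigma$. By Lemma~\ref{basic}(i), $\sigma$ extends to a holomorphic symplectic form $\Omega=f\,F^*\Omega^+$. The holomorphic functions $f$ and $f_1$ are harmonic for the K\"ahler metrics $F^*\kappa^+$ and $F_1^*\kappa^+$ respectively. These metrics differ by $O(\varepsilon)$ in $C^{k+3}$, and so do the boundary values of $f$ and $f_1$. The Schauder estimates give $|f-f_1|_k\leq C\varepsilon$, which proves (i).

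(ii) Both forms are Stein, and they induce the same CR structure. So the identity of $Y$ extends to a biholomorphism $\Phi\colon(X,\widehat\Omega)\to(X,\Omega)$, smooth up to the boundary. We have $\Phi^*\Omega=\widehat\Omega$, because both sides are holomorphic and they agree on $Y$.

Let $F$ and $\widehat F$ be holomorphic embeddings for $\Omega$ and $\widehat\Omega$, close to $F_0$, as above. The maps $F\circ\Phi$ and $\widehat F$ are holomorphic for $\widehat\Omega$. They are uniformly close on $Y$, and hence on $X$ by the maximum principle. Thus $\Phi$ is uniformly close to the identity, and so homotopic to it relative to $Y$. The homotopy formula gives $\Phi^*\Omega-\Omega=\rd\xi$ with $\iota^*\xi=0$.
\end{proof}

\section{Reduction to a single function on the boundary}\label{s:red}

In this section and the next we prove the following result, from which openness will follow.

\begin{thm}\label{gapthm}
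Let $\omega$ be a hyperk\"ahler triple on $X$ such that every $\omega_x$ is Stein, and fix $\Lambda$. There is a neighbourhood $\cU$ of $\gamma=\iota^*\omega$ with the following property. If $\gamma'\in\cU$ is a closed framing and every $\gamma'_x$ has gap constant $\Lambda$, then $\gamma'$ bounds on $X$.
\end{thm}

Fix $\omega$, $\Lambda$ and such a framing $\gamma'$, with coframe $\eta'$. An object built from $\gamma'$ is called \emph{small} if any prescribed $C^k$ norm of it can be made as small as we like by shrinking $\cU$. Two objects are \emph{close} if their difference is small. Since $\SO(3)$ is compact, the results of \S\ref{s:stab} apply to all the forms $\Omega_0=\omega_x$ with the same constants. From now on, constants do not depend on $\gamma'$ or on $p\in\SO(3)$.

By Proposition~\ref{stab}(i), each $\gamma'_x$ is the boundary value of a holomorphic symplectic form $\Omega'_x$ close to $\omega_x$. We call any such form a \emph{nearby filling}. No continuity in $x$ is assumed. Every non-zero null vector in $\CC^3$ is a positive multiple of some $b+ic$, and we extend the terminology to all of them by scaling.

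We shall use the following identity twice. If $\Omega$ and $\widehat\Omega$ both have square zero, then
\begin{equation}\label{square}
(\widehat\Omega-\Omega)\wedge\Omega=-\tfrac12(\widehat\Omega-\Omega)^2 .
\end{equation}

\subsection{The periods of the fillings}

Let $\Omega'$ be a nearby filling for $x=(0,1,i)$, and define
\[
\alpha_2+i\alpha_3=\Omega',\qquad\alpha_1=\operatorname{Im}\Omega'_{(i,0,1)}.
\]
Then $\alpha$ is a triple of closed real $2$-forms, close to $\omega$, with $\iota^*\alpha=\gamma'$.

\begin{prop}\label{periods}
\begin{enumerate}
\item[(i)] For every nearby filling, $\Omega'_x-\alpha_x$ has zero class in $H^2(X,Y;\CC)$.
\item[(ii)] For every $2$-form $\tau$ which is holomorphic for $\Omega'$, we have $\int_X\alpha_1\wedge\tau=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{stab}(ii), the class $P(x)=[\Omega'_x-\alpha_x]\in H^2(X,Y;\CC)$ does not depend on the choice of nearby filling. It follows that $P$ is homogeneous of degree one on the null cone, and that $P(\ol x)=\ol{P(x)}$.

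We claim that $P$ is holomorphic. Fix $x$ and $\Omega'_x$, and apply Proposition~\ref{stab}(i) with $\Omega_1=\Omega'_x$. For null vectors $y$ near $x$, it gives nearby fillings with $|\Omega'_y-\Omega'_x|_0\leq C|y-x|$. Any $2$-form $\tau$ which is holomorphic for $\Omega'_x$ is a function times $\Omega'_x$. So \eqref{square} gives $\int_X(\Omega'_y-\Omega'_x)\wedge\tau=O(|y-x|^2)$, that is,
\begin{equation}\label{derivative}
\langle P(y)-P(x),[\tau]\rangle=-\int_X\alpha_{y-x}\wedge\tau+O(|y-x|^2).
\end{equation}
On a Stein domain the classes $[\tau]$ span $H^2(X;\CC)$, which is dual to $H^2(X,Y;\CC)$. Hence $P$ is complex differentiable at $x$.

A holomorphic function of degree one on the punctured null cone is a section of $\mathcal{O}(2)$ over the conic, so it is the restriction of a linear function. Thus $P(x)=\sum x_iP_i$, and the $P_i$ are real. By the definition of $\alpha$ we have $P(0,1,i)=0$ and $\operatorname{Im}P(i,0,1)=0$. Therefore $P=0$, which is (i).

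For (ii), use \eqref{derivative} at $x=(0,1,i)$, where $(1,0,0)$ is tangent to the null cone.
\end{proof}

\subsection{A hyperk\"ahler triple with almost the right boundary value}

\begin{prop}\label{MA}
There is a hyperk\"ahler triple on $X$, close to $\omega$, of the form
\[
\omega''=(\alpha_1-\rd\xi,\ \alpha_2,\ \alpha_3),\qquad\iota^*\xi=h\,\eta_1',
\]
where $h$ is a small real function on $Y$.
\end{prop}

\begin{proof}
We work in the complex structure of $\Omega'$, whose contact form is $\eta'_1$. The form $\alpha_1^{0,2}$ is small, and by Proposition~\ref{periods}(ii) it satisfies the hypothesis of (K2). So $\alpha_1^{0,2}=\dbar\beta$, where $\beta$ is small and $\iota^*\beta$ is a multiple of $\eta_1'$. Then $\kappa=\alpha_1-\rd(\beta+\ol\beta)$ is a closed real $(1,1)$-form close to $\omega_1$. Consider the Dirichlet problem
\[
(\kappa+\rd\rd^c\phi)^2=\tfrac12\Omega'\wedge\ol{\Omega'},\qquad\phi|_Y=0.
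\]
When $(\kappa,\Omega')=(\omega_1,\omega_2+i\omega_3)$ it has the solution $\phi=0$, and the linearization there is the Dirichlet Laplacian. By the implicit function theorem in H\"older spaces and elliptic regularity, it has a small smooth solution. Since $\phi|_Y=0$, the form $\iota^*\rd^c\phi$ is a multiple of $\eta_1'$. Take $\xi=\beta+\ol\beta-\rd^c\phi$.
\end{proof}

The boundary value $\gamma''$ of $\omega''$ satisfies
\begin{equation}\label{difference}
\gamma'_x-\gamma''_x=x_1\,\rd(h\eta_1').
\end{equation}
To prove Theorem~\ref{gapthm} it is therefore enough to show that $h=0$.

\subsection{The quadratic estimate}

Fix a volume form $\nu_Y$ on $Y$, and define $q\in C^\infty(Y)$ by
\[
q\,\nu_Y=h\,\eta_1'\wedge\gamma_1''.
\]
The form $\eta_1'\wedge\gamma_1''$ is close to the volume form $\eta_1\wedge\gamma_1$. So $q$ is small, and $|h|_j\leq C_j|q|_j$ for any given $j$.

\begin{prop}\label{quadratic}
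There are an absolute constant $k$ and a constant $C$ such that
\[
\Big|\int_Yq\,\phi\,\nu_Y\Big|\leq C\,|q|_k^2\,|\phi|_0
\]
whenever $x_1\neq0$ and $\phi$ is a function on $X$ which is holomorphic for $\omega''_x$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{stab}(i) with $\Omega_1=\omega''_x$ and $\sigma=\gamma_x'$. In view of \eqref{difference}, it gives a nearby filling with
\begin{equation}\label{lip}
|\Omega'_x-\omega''_x|_0\leq C\,|x_1|\,|h|_k,
\end{equation}
where $k=m+1$. We have $\Omega'_x-\omega''_x=(\Omega'_x-\alpha_x)+x_1\rd\xi$. By Proposition~\ref{periods}(i), this equals $\rd\xi'$ for a $1$-form with $\iota^*\xi'=x_1h\eta_1'$.

The form $\phi\,\omega''_x$ is closed. Moreover $\eta_1'\wedge\gamma''_x=x_1\,\eta'_1\wedge\gamma''_1$, because $\gamma''_2=\gamma'_2$ and $\gamma''_3=\gamma'_3$. Stokes' theorem and \eqref{square} now give
\[
x_1^2\int_Yq\,\phi\,\nu_Y=\int_X(\Omega'_x-\omega''_x)\wedge\phi\,\omega''_x=-\frac12\int_X\phi\,(\Omega'_x-\omega''_x)^2 .
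\]
Insert \eqref{lip} and divide by $|x_1|^2$.
\end{proof}

\section{Harmonic functions and the proof of Theorem~\ref{main}}\label{s:harm}

\subsection{Averages of holomorphic functions}

In flat space, every harmonic function is an average of functions that are holomorphic for the various complex structures. This is the classical formula of Whittaker and Bateman, and the Penrose transform extends it to curved spaces \cite{Hitchin}. We need a version that holds up to the boundary, with estimates. An approximate one is enough, and it does not require the solution operators for $\dbar$ to depend smoothly on $p$.

\begin{prop}\label{whittaker}
There are an absolute constant $s$ and a constant $C$ with the following property. Let $u$ be a harmonic function for the metric of $\omega''$, and let $0<\delta\leq1$. Then there is a smooth family of functions $f_p$ on $X$, for $p\in\SO(3)$, whose average over $\SO(3)$ is $u$. For each $p$ there is also a function $\phi_p$, holomorphic for $\omega''_x$, such that
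\[
|\phi_p|_0\leq C\delta^{-1}|u|_s,\qquad|f_p-\phi_p|_0\leq C\delta\,|u|_s .
\]
\end{prop}

\begin{proof}
We drop the primes. Consider the $3$-form
\[
B_p=\rd u\wedge\omega_a+i*\rd u .
\]
It is closed because $u$ is harmonic. On a K\"ahler surface, $*\beta=-i\beta\wedge\omega_a$ for $(1,0)$-forms $\beta$. Hence $B_p=2\,\p u\wedge\omega_a$, which has type $(2,1)$ for the complex structure of $\omega_x$. Wedge product with $\omega_x$ identifies $\dbar$-closed $(0,1)$-forms with closed $(2,1)$-forms. So (K1) says that any closed $(2,1)$-form is $\rd g\wedge\omega_x$ for some function $g$, with estimates.

For a family of functions $g=(g_p)$, put
\[
E(g)_p=B_p-\rd g_p\wedge\omega_x .
\]
This is a closed form of type $(2,1)$ for $\omega_x$. We first make it small.

Cover $\SO(3)$ by balls of radius $\delta$ with centres $p_j$. Choose a subordinate partition of unity $\chi_j$ with $\sum_j|\nabla\chi_j|\leq C/\delta$. Let $t_1,t_2,t_3$ be normal coordinates centred at $p_j$. Choose a function $g_j^0$, independent of $p$, such that $E(g_j^0)$ vanishes at $p_j$. Because of this vanishing, each derivative $\p E(g_j^0)/\p t_l$ at $p_j$ is again of type $(2,1)$ for the complex structure at $p_j$. It is also closed, so it equals $\rd g_j^l\wedge\omega_x$ at $p_j$ for some function $g_j^l$.

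Set $g_j=g_j^0+\sum_lt_lg_j^l$. Then $E(g_j)$ vanishes to second order at $p_j$. By (K1), for a suitable $s$, the $C^{m+1}$ norms of $g_j^0$ and $g_j^l$ are at most $C|u|_s$. Now let $g=\sum_j\chi_jg_j$, so that $E(g)=\sum_j\chi_jE(g_j)$. For any fixed vector field $Z$ on $\SO(3)$ we obtain
\begin{equation}\label{Zbounds}
|Zg|_0\leq C\delta^{-1}|u|_s,\qquad|ZE(g)|_m\leq C\delta\,|u|_s .
\end{equation}

Take $Z=Z_1+iZ_2$, where $Z_1$ and $Z_2$ are the invariant vector fields which rotate $a$ towards $b$ and towards $c$ respectively. Then $Za=x$ and $Zx=0$. Hence $Z\omega_x=0$ and $ZB_p=\rd u\wedge\omega_x$. It follows that the functions $f_p=u-(Zg)_p$ satisfy
\[
\rd f_p\wedge\omega_x=(ZE(g))_p .
\]
By \eqref{Zbounds} and (K1), $f_p$ differs from a holomorphic function $\phi_p$ by at most $C\delta|u|_s$. The bound on $\phi_p$ follows from the first part of \eqref{Zbounds}. Finally, $Z$ preserves Haar measure, so the average of $Zg$ is zero and the average of $f_p$ is $u$.
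\end{proof}

\subsection{Proof of Theorem~\ref{gapthm}}

Suppose that $q\neq0$. Let $u$ be harmonic for $\omega''$. For almost every $p$ we have $x_1\neq0$, and then Propositions~\ref{quadratic} and~\ref{whittaker} give
\[
\Big|\int_Yq\,f_p\,\nu_Y\Big|\leq C\big(\delta^{-1}|q|_k^2+\delta\,|q|_0\big)|u|_s .
\]
Average over $p$ and choose $\delta=|q|_k^{1/2}$. The result is
\[
\Big|\int_Yq\,u\,\nu_Y\Big|\leq C\,|q|_k^{3/2}\,|u|_s .
\]
Every smooth function on $Y$ is the boundary value of a harmonic function $u$. By the Schauder and Sobolev estimates, $|u|_s\leq C\|u\|_{H^{s+3}(Y)}$. Hence
\[
\|q\|_{H^{-s-3}}\leq C\,|q|_k^{3/2}.
\]
Let $n=4(k+2)+3(s+3)$. Sobolev embedding and interpolation give
\[
|q|_k\leq C\|q\|_{H^{k+2}}\leq C\|q\|_{H^{-s-3}}^{3/4}\|q\|_{H^n}^{1/4}\leq C\,|q|_k^{9/8}\,\|q\|_{H^n}^{1/4}.
\]
Thus $1\leq C|q|_k^{1/8}\|q\|_{H^n}^{1/4}$. The integers $k$ and $n$ are absolute and $q$ is small, so this is impossible once $\cU$ is small enough. Therefore $q=0$ and $h=0$. By \eqref{difference}, $\iota^*\omega''=\gamma'$. \qed

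\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{ball}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma=\iota^*\omega\in\cB(X)$. By Lemma~\ref{basic}(ii), every $\omega_x$ is Stein and $\gamma\in\cS(X)$. By Proposition~\ref{gap} and the compactness of $\SO(3)$, there is a number $\Lambda$ which is a gap constant for every $\gamma'_x$, for all $\gamma'\in\cS(X)$ near $\gamma$. Theorem~\ref{gapthm} shows that $\cB(X)$ is open in $\cS(X)$.

Liu's theorem \cite[Theorem~1.2]{Liu} states the following. If $X$ has no class of square $-2$, and a sequence of framings which bound on $X$ converges to a closed framing of positive mean curvature, then the limit bounds on $X$. The mean curvature is $\frac12\operatorname{tr}\Gamma$, so $\cB(X)$ is closed in $\cS(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ball}]
By Lemma~\ref{basic}(iii), $\cS(B^4)$ is the set of $2$-convex closed framings of $S^3$ whose CR structures are all embeddable. So the first statement follows from Theorem~\ref{main}, and so does the equivalence of (i) with embeddability near the round framing. Embeddability is equivalent to (ii) by \cite{Kohn86}. It implies (iii) by a theorem of Takeuchi \cite{Takeuchi}. Conversely, CR structures near the standard one have positive Webster curvature, and for these (iii) implies embeddability by a theorem of Chanillo, Chiu and Yang \cite{CCY}.
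\end{proof}

\section{The global criterion}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{global}]
Suppose that $\gamma=\iota^*\omega$ for a hyperk\"ahler triple on $X$. The directions with $\Gamma(a,a)>0$ form a non-empty open set. If $\Sigma$ is a compact curve which is holomorphic for $\omega_x$, then $\int_\Sigma\omega$ is a positive multiple of $a$. There are only countably many integral classes, so we can choose a direction in this open set with no compact curves. Then $\omega_x$ is Stein, and (i) and (ii) hold with $\alpha=\omega_a$. The arithmetic--geometric mean inequality gives $\omega_a\wedge\kappa\geq\sqrt{\omega_a^2\cdot\kappa^2}$ pointwise, which proves (iii).

Conversely, assume (i)--(iii), and put $V=\frac12\int_X\Omega\wedge\ol\Omega$. Consider the Dirichlet problem
\[
(\alpha+\rd\rd^c\phi)^2=\tfrac12\Omega\wedge\ol\Omega,\qquad\phi|_Y=0.
\]
A large multiple of a strictly plurisubharmonic defining function is a subsolution. By the theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, in the form given in \cite{GL}, there is a smooth solution for which $\kappa=\alpha+\rd\rd^c\phi$ is K\"ahler. Write $\iota^*\rd^c\phi=h\eta_a$. Stokes' theorem, followed by (ii) and (iii), gives
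\[
\int_Yh^2\,\eta_a\wedge\rd\eta_a=\int_X(\kappa-\alpha)^2=2V-2\int_X\alpha\wedge\kappa\leq0 .
\]
Since $\eta_a\wedge\rd\eta_a=\Gamma(a,a)\,\eta_1\wedge\eta_2\wedge\eta_3>0$, we get $h=0$. So $(\kappa,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ is a hyperk\"ahler triple with boundary value $(\gamma_a,\gamma_b,\gamma_c)$, and rotating it gives one with boundary value $\gamma$.

Finally, let $\gamma\in\cS(B^4)$ and fix a direction. Then (i) holds with $X\cong B^4$. Let $\beta$ be any triple of closed real $2$-forms on $X$ with $\iota^*\beta=\gamma$. By Propositions~\ref{gap} and~\ref{stab}, for null vectors $y$ near $x$, the form $\gamma_y$ extends to a holomorphic symplectic form $\Omega_y$ with $|\Omega_y-\Omega|_0\leq C|y-x|$. As $H^2(X,Y)=0$, the form $\Omega_y-\beta_y$ has zero relative class. This has two consequences.

First, $\int_X\beta_y^2=\int_X\Omega_y^2=0$ on an open subset of the null cone. So the quadratic form $v\mapsto\int_X\beta_v^2$ is a multiple of $v\cdot v$, and $\int_X\beta_a^2=V$.

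Second, \eqref{derivative} holds with $P=0$ and with $\beta$ in place of $\alpha$. Hence $\int_X\beta_a\wedge\tau=0$ for all holomorphic $2$-forms $\tau$. By (K2), there is a closed real $(1,1)$-form with boundary value $\gamma_a+\rd(h_0\eta_a)$ for some function $h_0$. Subtracting $\rd\rd^c$ of a suitable function vanishing on $Y$, we obtain such a form $\alpha$ with boundary value $\gamma_a$. Then $\int_X\alpha^2=\int_X\beta_a^2=V$, which is (ii).
\end{proof}

\section{Left-invariant examples}\label{s:ex}

Let $\lambda_1,\lambda_2,\lambda_3$ be the left-invariant coframe on $\SU(2)$ or $\SO(3)$ with $\rd\lambda_1=2\lambda_2\wedge\lambda_3$ and its cyclic permutations. Let $E_1,E_2,E_3$ be the dual frame. For constants $c_1,c_2,c_3>0$ consider the closed framing
\begin{equation}\label{invariant}
\gamma=(c_1\,\lambda_2\wedge\lambda_3,\ c_2\,\lambda_3\wedge\lambda_1,\ c_3\,\lambda_1\wedge\lambda_2).
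\end{equation}
Its matrix $\Gamma$ is diagonal with positive entries, so it is $2$-convex. The vector field $e_x$ is a multiple of $\sum v_iE_i$, where $v=(c_1x_1,c_2x_2,c_3x_3)$.

\begin{prop}
On $S^3=\SU(2)$, the framing \eqref{invariant} has all of its CR structures embeddable if and only if $c_1=c_2=c_3$. In all other cases it bounds no compact hyperk\"ahler manifold.
\end{prop}

\begin{proof}
The left-invariant CR structure spanned by $\sum v_iE_i$ is the standard one when $v\cdot v=0$. Otherwise it is one of Rossi's non-embeddable structures \cite{Rossi,BE}. The quadratic form $\sum c_i^2x_i^2$ vanishes on the whole null cone only if the $c_i$ are equal.
\end{proof}

The case $c_1>c_2=c_3$ is the example of \cite[\S6]{FLS}, which comes from the double cover of the Eguchi--Hanson space. On $\SO(3)$ the same framings do bound, on the disc bundle $D\subset T^*S^2$. Our last result shows that the conclusion of Theorem~\ref{main} has no direct analogue near them.

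\begin{prop}
On $\SO(3)$, every CR structure of \eqref{invariant} bounds a complex surface diffeomorphic to $D$, which is Stein for all but finitely many directions when the $c_i$ are not all equal. However, if $c_1,c_2,c_3$ are distinct, then \eqref{invariant} does not bound on $D$.
\end{prop}

\begin{proof}
The vector $v$ is not a complex multiple of a real vector. So $g\mapsto gv$ embeds $\SO(3)$ in the quadric $\{z\in\CC^3:z\cdot z=v\cdot v\}$ as a level set of $|z|^2$. This map is CR, since $\sum v_iE_i$ acts on $v$ by a multiple of $v\times v=0$. If $v\cdot v\neq0$, the level set bounds a Stein domain diffeomorphic to $D$. If $v\cdot v=0$, it bounds a copy of $D$ in the minimal resolution of the cone. Unless the $c_i$ are all equal, the second case occurs for at most four directions.

Suppose that $\gamma=\iota^*\omega$ for a hyperk\"ahler triple on $D$. Extend $\frac12c_i\lambda_i$ to a $1$-form $\xi_i$ on $D$, and let $r_i\in H^2(D,Y;\RR)\cong\RR$ be the class of $\omega_i-\rd\xi_i$. By Stokes' theorem and \eqref{triple},
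\[
2\operatorname{Vol}(D)\,\delta_{ij}-\tfrac12c_i^2\,\delta_{ij}\int_Y\lambda_1\wedge\lambda_2\wedge\lambda_3=r_i\cdot r_j .
\]
The matrix on the right has rank at most one, so two of the $c_i$ are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~Beals and P.~Greiner, {\it Calculus on Heisenberg manifolds}, Ann.\ of Math.\ Studies {\bf 119}, Princeton University Press, 1988.

\bibitem{Biquard} O.~Biquard, {\it M\'etriques autoduales sur la boule}, Invent.\ Math.\ {\bf 148} (2002), 545--607.

\bibitem{Bland} J.~Bland, {\it Contact geometry and CR structures on $S^3$}, Acta Math.\ {\bf 172} (1994), 1--49.

\bibitem{BdO} F.~Bogomolov and B.~de Oliveira, {\it Stein small deformations of strictly pseudoconvex surfaces}, Contemp.\ Math.\ {\bf 207} (1997), 25--41.

\bibitem{Bryant} R.~L.~Bryant, {\it Nonembedding and nonextension results in special holonomy}, in The many facets of geometry, 346--367, Oxford University Press, 2010.

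\bibitem{BE} D.~Burns and C.~L.~Epstein, {\it Embeddability for three-dimensional CR-manifolds}, J.\ Amer.\ Math.\ Soc.\ {\bf 3} (1990), 809--841.

\bibitem{CKNS} L.~Caffarelli, J.~J.~Kohn, L.~Nirenberg and J.~Spruck, {\it The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm.\ Pure Appl.\ Math.\ {\bf 38} (1985), 209--252.

\bibitem{CCY} S.~Chanillo, H.-L.~Chiu and P.~Yang, {\it Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants}, Duke Math.\ J.\ {\bf 161} (2012), 2909--2921.

\bibitem{Donaldson} S.~K.~Donaldson, {\it Boundary value problems in dimensions seven, four and three related to exceptional holonomy}, arXiv:1708.01649.

\bibitem{Eliashberg} Y.~Eliashberg, {\it Filling by holomorphic discs and its applications}, in Geometry of low-dimensional manifolds 2, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 151} (1990), 45--67.

\bibitem{Ep1} C.~L.~Epstein, {\it A relative index on the space of embeddable CR-structures I, II}, Ann.\ of Math.\ {\bf 147} (1998), 1--59 and 61--91.

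\bibitem{Ep2} C.~L.~Epstein, {\it Subelliptic $\mathrm{Spin}_{\CC}$ Dirac operators III: the Atiyah--Weinstein conjecture}, Ann.\ of Math.\ {\bf 168} (2008), 299--365.

\bibitem{FLS} J.~Fine, J.~D.~Lotay and M.~Singer, {\it The space of hyperk\"ahler metrics on a $4$-manifold with boundary}, Forum Math.\ Sigma {\bf 5} (2017), e6; arXiv:1603.08170.

\bibitem{FK} G.~B.~Folland and J.~J.~Kohn, {\it The Neumann problem for the Cauchy--Riemann complex}, Ann.\ of Math.\ Studies {\bf 75}, Princeton University Press, 1972.

\bibitem{GK} R.~E.~Greene and S.~G.~Krantz, {\it Deformation of complex structures, estimates for the $\dbar$ equation, and stability of the Bergman kernel}, Adv.\ Math.\ {\bf 43} (1982), 1--86.

\bibitem{GL} B.~Guan and Q.~Li, {\it Complex Monge--Amp\`ere equations and totally real submanifolds}, Adv.\ Math.\ {\bf 225} (2010), 1185--1223.

\bibitem{Hamilton} R.~S.~Hamilton, {\it Deformation of complex structures on manifolds with boundary I: the stable case}, J.\ Differential Geom.\ {\bf 12} (1977), 1--45.

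\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, {\it On boundaries of complex analytic varieties I}, Ann.\ of Math.\ {\bf 102} (1975), 223--290.

\bibitem{Heunemann} D.~Heunemann, {\it Extension of the complex structure from Stein manifolds with strictly pseudoconvex boundary}, Math.\ Nachr.\ {\bf 128} (1986), 57--64.

\bibitem{Hitchin} N.~J.~Hitchin, {\it Linear field equations on self-dual spaces}, Proc.\ Roy.\ Soc.\ London Ser.\ A {\bf 370} (1980), 173--191.

\bibitem{Kohn85} J.~J.~Kohn, {\it Estimates for $\dbar_b$ on pseudoconvex CR manifolds}, Proc.\ Sympos.\ Pure Math.\ {\bf 43} (1985), 207--217.

\bibitem{Kohn86} J.~J.~Kohn, {\it The range of the tangential Cauchy--Riemann operator}, Duke Math.\ J.\ {\bf 53} (1986), 525--545.

\bibitem{LeBrun} C.~LeBrun, {\it Twistor CR manifolds and three-dimensional conformal geometry}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 284} (1984), 601--616.

\bibitem{Lempert} L.~Lempert, {\it On three-dimensional Cauchy--Riemann manifolds}, J.\ Amer.\ Math.\ Soc.\ {\bf 5} (1992), 923--969.

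\bibitem{Liu} H.~Liu, {\it A compactness theorem for hyperk\"ahler $4$-manifolds with boundary}, Duke Math.\ J.\ {\bf 173} (2024); arXiv:2202.07151.

\bibitem{Rossi} H.~Rossi, {\it Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, in Proc.\ Conf.\ Complex Analysis (Minneapolis, 1964), 242--256, Springer, 1965.

\bibitem{Takeuchi} Y.~Takeuchi, {\it Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math.\ J.\ {\bf 169} (2020), 3417--3438.

\end{thebibliography}
\end{document}
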